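\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand\RR{\mathbb{R}}
\newcommand\pa{\partial}
\newcommand\ep{\varepsilon}
\newcommand\bl{{\mathrm b}}
\newcommand\w{^{\mathrm w}}
\newcommand\Tb{{}^{\bl}T}
\newcommand\WFb{\mathrm{WF}_{\bl}}
\newcommand\Psib{\Psi_{\bl}}
\newcommand\Op{\operatorname{Op}}
\newcommand\supp{\operatorname{supp}}
\newcommand\diag{\operatorname{diag}}
\newcommand\loc{\mathrm{loc}}
\newcommand\reg{\mathrm{reg}}
\newcommand\sH{\mathsf{H}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}
\newcommand\bT{\mathbf{T}}
\newcommand\bu{\mathbf{u}}
\newcommand\ba{\mathbf{a}}
\newcommand\bc{\mathbf{c}}
\newcommand\bd{\mathbf{d}}
\newcommand\be{\mathbf{e}}
\newcommand\bmm{\mathbf{m}}
\newcommand\br{\mathbf{r}}
\newcommand\fl{\mathfrak{l}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
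\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Diffractive points at corners]{Diffractive points at corners for the wave equation on differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vasy showed that on Lorentzian manifolds with time-like corners, singularities of form-valued waves with natural boundary conditions follow generalized broken bicharacteristics. These curves may glide along a corner of codimension $\geq2$ whichever way the corner bends. We define diffractive points over corners of any codimension, and prove that singularities follow those generalized broken bicharacteristics which do not glide at such points. This extends the theorem of Melrose and Taylor on grazing rays to corners, at every Sobolev order, and answers a question of Vasy. The scalar Dirichlet and Neumann problems are special cases.
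\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be an $n$-dimensional $C^\infty$ manifold with corners, carrying a Lorentz metric of signature $(1,n-1)$. Write $H$ for the dual metric and $p(\alpha)=H(\alpha,\alpha)$. We always suppose that the proper boundary faces $F$ are \emph{time-like}: $H$ is negative definite on $N^*F$. The interior of $F$ is denoted by $F_\reg$.

Let $H^1_R$ be the space of $H^1$ differential forms with $\nu\wedge u=0$ on each boundary hypersurface, $\nu$ being its conormal. This is the relative boundary condition. The absolute condition is $\iota_\nu u=0$, and locally the Hodge star exchanges the two. We study $\square$ with arbitrary lower order terms, that is, the operator $P$ given for $u\in H^1_{R,\loc}$ and compactly supported $v\in H^1_R$ by
\begin{equation}\label{eq:P}
\langle Pu,v\rangle_H=\langle du,dv\rangle_H+\langle\delta u,\delta v\rangle_H+\langle L_1u,v\rangle_H+\langle u,L_2v\rangle_H .
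\end{equation}
Here $L_1,L_2$ are first order differential operators with smooth coefficients.

Local coordinates $(x,y)\in[0,\infty)^k\times\RR^{n-k}$ induce coordinates $(x,y,\xi,\zeta)$ on $T^*X$ and $(x,y,\sigma,\zeta)$ on the b-cotangent bundle $\Tb^*X$. The natural map $\pi:T^*X\to\Tb^*X$ is $\sigma_j=x_j\xi_j$. Put $\Sigma=\{p=0\}\setminus o$ and $\dot\Sigma=\pi(\Sigma)$, where $o$ is the zero section. A point of $\dot\Sigma$ over $\pa X$ is \emph{glancing} if it has exactly one preimage in $\Sigma$, and \emph{hyperbolic} otherwise.

We use the wave front sets of \cite{V1,V2}, defined through the b-pseudodifferential operators $\Psib^s$. Thus $q\notin\WFb^{1,s}(u)$ if $Bu\in H^1$ for some $B\in\Psib^s$ elliptic at $q$. Likewise $q\notin\WFb^{-1,s}(f)$ if $v\mapsto\langle f,Bv\rangle$ is continuous on $H^1_R$ for some such $B$ which preserves the boundary condition. For $s=\infty$ one takes the closure of the union over finite $s$.

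\begin{Def}\label{def:GBB}
A \emph{generalized broken bicharacteristic} (GBB) is a continuous map $\gamma$ from an interval to $\dot\Sigma$ such that
\begin{enumerate}
\item for every real $\varphi\in C^\infty(\Tb^*X)$ and every $t_0$,
\[
\liminf_{t\to t_0}\frac{\varphi(\gamma(t))-\varphi(\gamma(t_0))}{t-t_0}\geq\inf_{\Sigma\cap\pi^{-1}(\gamma(t_0))}\sH_p(\pi^*\varphi);
\]
\item near points over the interior of a boundary hypersurface, $\gamma$ is a generalized bicharacteristic of Melrose and Sj\"ostrand \cite[Definition 24.3.7]{Hor}.
\end{enumerate}
It is \emph{maximally extended} in an open set $\cO\subset\dot\Sigma$ if it leaves every compact subset of $\cO$ at each finite end of its interval.
\end{Def}

Our starting point is the following theorem, which we also use in the proofs.

\begin{thm}[Vasy {\cite[Theorems 1.3 and 7.1]{V2}}]\label{thm:V}
Let $u\in H^1_{R,\loc}$ and $0<s\leq\infty$. Then
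\[
\Gamma=\WFb^{1,s}(u)\setminus\WFb^{-1,s+1}(Pu)
\]
is contained in $\cO=\dot\Sigma\setminus\WFb^{-1,s+1}(Pu)$, and is a union of GBBs maximally extended in $\cO$. The same holds for the absolute boundary condition.
\end{thm}

Condition (2) prevents a GBB from creeping along a smooth strictly convex obstacle. Definition \ref{def:GBB} has no such condition at corners. In \cite[Section 1]{V1} Vasy asked whether there are analogous diffractive phenomena at faces of higher codimension, which would strengthen the propagation theorem at certain points. We show that there are.

\begin{Def}\label{def:diff}
Let $q$ be a glancing point over $F_\reg$, where locally $F=\{x_1=\dots=x_k=0\}$, and let $\alpha\in\Sigma$ be its preimage. Let $G$ be the positive definite matrix $G_{ij}=-H(dx_i,dx_j)$, and define $\lambda\in\RR^k$ by
\begin{equation}\label{eq:lambda}
2\sum_jG_{ij}\lambda_j=\sH_p^2x_i(\alpha),\qquad i=1,\dots,k.
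\end{equation}
We call $q$ \emph{diffractive} if $\lambda_j>0$ for all $j$. Let $\cG_d^k$ be the set of diffractive points over faces of codimension $k$, and $\cG_d=\bigcup_k\cG_d^k$. A \emph{ray} is a GBB which maps no nondegenerate interval into $\cG_d$.
\end{Def}

Since $x_j=\sH_px_j=0$ at $\alpha$, multiplying $x_j$ by a positive function divides $\lambda_j$ by that function. So the definition is invariant. It says that the acceleration of the tangent null geodesic relative to $F$ makes an acute angle with every inward pointing direction normal to $F$. For $k=1$ it is the usual condition $\sH_p^2x_1>0$. We can now state the main result.

\begin{thm}\label{thm:main}
Under the hypotheses of Theorem \ref{thm:V}, with either boundary condition, $\Gamma$ is a union of rays maximally extended in $\cO$.
\end{thm}

We give two consequences. The first is the statement of the Melrose--Taylor theorem, at an edge.

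\begin{cor}\label{cor:edge}
Let $q=\pi(\alpha)\in\cG_d^2\cap\cO$, and suppose $\sH_p^2x_j(\alpha)>0$ for $j=1,2$. Then the image of a short arc of the null bicharacteristic centered at $\alpha$ is either contained in $\WFb^{1,s}(u)$ or disjoint from it.
\end{cor}

\begin{cor}\label{cor:concave}
Suppose that for each boundary hypersurface $\{x_j=0\}$ we have $\sH_p^2x_j>0$ on $\Sigma\cap\{x_j=\sH_px_j=0\}$. Suppose also that the dihedral angles are at most $\pi/2$, i.e.\ $G_{ij}\leq0$ on $\{x_i=x_j=0\}$ for $i\neq j$. Then $\Gamma$ is a union of maximally extended GBBs, each of which lies over $\pa X$ for only countably many parameter values.
\end{cor}

For example, let $X$ be the product of the time axis and the exterior of two overlapping unit balls in $\RR^3$. The spheres meet in a circle. At glancing points over the circle $\sH_p^2x_j>0$, and $\lambda_1=\lambda_2$ by symmetry, so these points are diffractive. A curve which arrives along a tangent to the circle, follows the circle into the shadow, and leaves along another tangent is a GBB. Theorem \ref{thm:V} therefore allows singularities to reach the shadow this way. By Corollary \ref{cor:edge}, a singularity can leave along a tangent only if one arrives along the same tangent. Thus Theorem \ref{thm:main} is strictly stronger than Theorem \ref{thm:V}. We prove nothing new at glancing points where some $\lambda_j\leq0$; these are discussed in Section \ref{sec:other}.

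For smooth boundaries the diffractive theorem is due to Melrose \cite{M} and Taylor \cite{T}, who also treated systems, and the general propagation theorem to Melrose and Sj\"ostrand \cite{MS}. Gannot and Wunsch \cite{GW} proved a non-sticking result for potentials singular along a hypersurface. Planar corners, over which there are no glancing points, were studied by Ivrii \cite{I} and by G\'erard and Lebeau \cite{GL}. For general corners and scalar waves, propagation along curves satisfying condition (1) is due to Lebeau \cite{L} for analytic singularities, and the $C^\infty$ theorem to Vasy \cite{V1}. Melrose, Vasy and Wunsch \cite{MVW} refined the latter in another direction: under a nonfocusing hypothesis, waves diffracted transversally by a corner are smoother than the incident ones. We know of no earlier theorem which excludes gliding along a corner of codimension $\geq2$, even for the scalar Dirichlet problem.

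Section \ref{sec:setup} describes the geometry near a diffractive point and outlines the argument. Section \ref{sec:comm} contains the commutator computation, and Section \ref{sec:sob} two lemmas on Sobolev regularity. The local propagation result is proved in Section \ref{sec:diff}, and Theorem \ref{thm:main} and its corollaries in Section \ref{sec:prop}. Section \ref{sec:other} concerns other boundary conditions and the remaining glancing points.

\section{Setup and idea of the proof}\label{sec:setup}

Fix a point of $F_\reg$, where $F$ has codimension $k\geq1$. By adding to each $y_l$ a combination of the $x_j$ we arrange that $H(dx_j,dy_l)=0$ on $F$. We call such coordinates \emph{adapted}. From now on we parametrize curves using $\ell=-p$, which only reverses their direction. Then
\begin{equation}\label{eq:ell}
\ell=\xi\cdot G(x,y)\xi+2\xi\cdot Q(x,y)\zeta-r(x,y,\zeta),\qquad Q(0,y)=0,
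\end{equation}
with $r$ quadratic in $\zeta$. The glancing set over $F_\reg$ is
\[
\cG_F=\{x=0,\ \sigma=0,\ r=0,\ \zeta\neq0\}.
\]
On its preimage in $\Sigma$ we have $\xi=0$ and $\sH_\ell^2x=2G\,\pa_xr$. Hence
\begin{equation}\label{eq:lambda-r}
\lambda_j=\pa_{x_j}r(0,y,\zeta).
\end{equation}

Trivialize the form bundle by the wedge products of coordinate differentials. The boundary condition on $\{x_j=0\}$ then says that certain components of $u$ vanish there. By \cite[Lemma 3.7 and its proof]{V2}, after applying to $v$ a smooth bundle automorphism which preserves the boundary condition, \eqref{eq:P} takes the form
\begin{equation}\label{eq:form}
-\langle Pu,v\rangle=\sum_{i,j=1}^n\langle\ell^{ij}KD_iu,D_jv\rangle+\langle L_1'u,v\rangle+\langle u,L_2'v\rangle.
\end{equation}
Here $D_1,\dots,D_n$ stand for $D_x,D_y$, the $\ell^{ij}$ are the coefficients of $\ell$, and $L_1',L_2'$ have order one. The matrix $K(x,y)$ is smooth, Hermitian and positive definite. The pairing, here and below, uses $dx\,dy$ and the Euclidean product in the fibers, and is linear in the first slot.

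We need the following standard properties of GBBs; see \cite{L}, \cite[Section 5]{V1}, \cite[Lemma 2.1]{V2}, and \cite[Section 24.3]{Hor} for condition (2).
\begin{enumerate}
\item[(G1)] GBBs in a fixed compact set are uniformly Lipschitz.
\item[(G2)] Uniform limits and finite concatenations of GBBs are GBBs.
\item[(G3)] If $\gamma(t_0)$ is a hyperbolic point over $F_\reg$, then $\gamma(t)$ is not over $F_\reg$ for $t\neq t_0$ near $t_0$.
\end{enumerate}

The central object is the function
\[
\kappa=\sigma_1+\dots+\sigma_k,\qquad\pi^*\kappa=x\cdot\xi,
\]
which is used at hyperbolic points in \cite{V1,V2}. Odd roots of $\kappa$ are taken real.

\begin{lemma}\label{lem:mono}
Let $q_0\in\cG_F$ be diffractive. There are $c>0$ and a neighborhood $U$ of $q_0$ in $\Tb^*X$, with $\cG_F\cap U\subset\cG_d$, such that every GBB $\gamma$ in $U$ has the following properties.
\begin{enumerate}
\item $\kappa\circ\gamma$ is nondecreasing, and its lower derivative is positive whenever $\gamma(t)\notin\cG_F$.
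\item If $\gamma$ maps no nondegenerate interval into $\cG_F$, then
\begin{equation}\label{eq:cube}
\kappa(\gamma(t_2))^{1/3}-\kappa(\gamma(t_1))^{1/3}\geq c(t_2-t_1)\qquad\text{for all }t_1<t_2.
\end{equation}
Conversely, \eqref{eq:cube} implies that $\gamma$ lies over $F$ at most once.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:ell}, $\xi$ is as small as we please on $\Sigma\cap\pi^{-1}(U)$ if $U$ is small. Since $x_j\geq0$, \eqref{eq:lambda-r} gives on this set
\[
\sH_\ell(x\cdot\xi)=2\xi\cdot G\xi+x\cdot\pa_xr+O(|x||\xi|)\geq3c(|\xi|^2+|x|)\geq3c|x\cdot\xi|^{2/3}.
\]
The function $|\xi|^2+|x|$ has a positive minimum on each compact fiber $\Sigma\cap\pi^{-1}(q)$ with $q\notin\cG_F$. So (1) follows from Definition \ref{def:GBB}. Under the hypothesis of (2), $\kappa\circ\gamma$ is therefore strictly increasing, and has at most one zero. Away from this zero the lower derivative of its cube root is at least $c$, and \eqref{eq:cube} follows by continuity. The converse holds because $\kappa=0$ on $\dot\Sigma$ over $F$.
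\end{proof}

The main analytic step is to show that $u$ is regular at $q_0$ if it is regular nearby in $\{\kappa<0\}$. Nothing is assumed on $\cG_F$. A smooth escape function cannot give this, since curves gliding in $\cG_F$ satisfy condition (1) of Definition \ref{def:GBB}. Lemma \ref{lem:mono} suggests the singular escape function $\kappa^{1/3}$.

We work at frequency $h^{-1}$. We use the steeper function $\kappa^{1/5}$, smoothed at the scale $h^{5/6}$. Its derivative along $\sH_\ell$ is comparable to
\begin{equation}\label{eq:heur}
(|\kappa|+h^{5/6})^{-4/5}\,(|\xi|^2+|x|).
\end{equation}
This still vanishes on $\cG_F$. However, by the uncertainty principle the \emph{operator} $|hD_x|^2+|x|$ dominates $|\kappa|^{2/3}+h^{2/3}$, whatever the boundary condition. So the quantization of \eqref{eq:heur} is bounded below by a positive constant. At the same time $h^{5/6}\gg h$, so there is an asymptotic calculus.

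The quantization of $\kappa$ is $h$ times the generator of dilations in $x$, and dilations preserve the boundary condition. Functions of this generator are classical commutants in scattering theory, going back to Mourre \cite{Mo}. In particular, Soffer \cite{S} combines them with uncertainty inequalities for repulsive potentials. The general shape of our commutant is that of \cite{MS,V1}.

\section{Commutator constructions}\label{sec:comm}

Let $\Omega=[0,\infty)^k\times\RR^{n-k}$. We cut $u$ off near the chosen base point and regard it as a compactly supported element of $H^1_R(\Omega)$. All test sections will be supported where the cutoff equals $1$.

Put $z_j=\log x_j$. Multiplication by $(x_1\cdots x_k)^{1/2}$ identifies $L^2(\Omega)$ with $L^2(\RR^n_{z,y})$, and $x_jD_{x_j}-\imath/2$ with $D_{z_j}$. For a function $a(x,y,\sigma,\zeta)$, let $a\w$ be the semiclassical Weyl quantization of $a(e^z,y,\sigma,\zeta)$. Set
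\[
\mu=h^{5/6},\qquad\ep=h/\mu=h^{1/6},\qquad W=(\kappa^2+\mu^2)^{-1/5}\leq h^{-1/3}.
\]
For compact $Y\subset\Omega\times\RR^n$, let $S^l(Y)$ consist of the scalar or matrix functions supported in $Y$, depending continuously on small $h>0$, which satisfy
\begin{equation}\label{eq:symb}
|(x\pa_x)^{\alpha}\pa_{y,\zeta}^{\alpha'}\pa_\sigma^{\alpha''}a|\leq C_{\alpha\alpha'\alpha''}W^l\mu^{-|\alpha''|}.
\end{equation}
The function $W$ satisfies \eqref{eq:symb} with $l=1$, and
\begin{equation}\label{eq:incl}
S^l\subset S^{l+1},\qquad h\pa_\sigma S^l\subset\ep S^l,\qquad hS^{l+2}\subset\ep S^l.
\end{equation}
We write $\equiv$ for equality up to $O(h^M)$ in norm. Here $M$ can be taken as large as we wish, and all expansions are truncated at a correspondingly high finite order.

After a unitary rescaling of $(z,y)$ by $h^{5/12}$, our symbols belong to the standard class $S_{5/12}$, up to a power of $h$. So the calculus of \cite[Chapter 4]{Z} applies. We have
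\begin{equation}\label{eq:comp}
a\w b\w\equiv\Big(ab+\frac h{2\imath}\{a,b\}+\cdots\Big)\w,
\end{equation}
where the $j$th term is $h^j$ times a sum of products of $j$th derivatives of $a$ and $b$. For $a\in S^l$ and $b\in S^{l'}$ this term is in $\ep^jS^{l+l'}$. One factor may have noncompact support and polynomial growth in $\zeta$. Moreover, by \cite[Theorem 4.23]{Z},
\begin{equation}\label{eq:norm}
\|a\w\|\leq C\sup|a|+O(h^{1/12}),\qquad a\in S^0,
\end{equation}
where $C$ does not depend on $a$.

\begin{lemma}\label{lem:div}
Let $b\in S^m$ be scalar, with $|b|\geq W^m/C$ on $Y$, and let $c\in S^l(Y)$. Then $c\w\equiv c_1\w b\w\equiv b\w c_2\w$ for some $c_1,c_2\in S^{l-m}(Y)$.
\end{lemma}

\begin{proof}
We have $c/b\in S^{l-m}(Y)$, and $c\w-(c/b)\w b\w\equiv\ep\tilde c\w$ with $\tilde c\in S^l(Y)$. Iterate finitely many times. The other order is the same.
\end{proof}

For commutants we use a properly supported version of $a\w$. Fix $\psi\in C_c^\infty(\RR^n)$ with small support, equal to $1$ near $0$. Let $\Op(a)$ have the kernel of $a\w$ multiplied by $\psi(z'-z,y'-y)$. In the original variables, with $e^\tau x=(e^{\tau_j}x_j)_j$,
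\begin{equation}\label{eq:Op}
\begin{split}
\Op(a)u(x,y)=(2\pi h)^{-n}\int&e^{\imath((y-y')\cdot\zeta-\tau\cdot\sigma)/h}\,\psi(\tau,y'-y)\,e^{\sum\tau_j/2}\\
&\times a\big(e^{\tau/2}x,\tfrac{y+y'}2,\sigma,\zeta\big)\,u(e^\tau x,y')\,d\tau\,dy'\,d\sigma\,d\zeta.
\end{split}
\end{equation}
Away from the diagonal each integration by parts in $(\sigma,\zeta)$ gains a factor $\ep$, so $\Op(a)\equiv a\w$ by Schur's test. If $a$ is scalar and smooth up to $\pa\Omega$, then \eqref{eq:Op} is an average of dilations and translations with smooth coefficients. So $\Op(a)u$ and all its $y$-derivatives lie in $H^1_R$ and have compact support.

We group the normal derivatives with the square roots of the $x_j$:
\[
\bT u=(hD_{x_1}u,\dots,hD_{x_k}u,\ x_1^{1/2}u,\dots,x_k^{1/2}u),\qquad\bu=(u,\bT u).
\]
Note that $\|\bu\|=O(1)$. Let $\Theta=\diag(-1,\dots,-1,\frac12,\dots,\frac12)$ record the homogeneities of the entries of $\bT$.

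\begin{lemma}\label{lem:T}
Let $a\in S^l(Y)$ be scalar and smooth up to $\pa\Omega$, with $\pa_{x_j}a\in S^l(Z)$ for all $j$. Then
\[
\bT\Op(a)u\equiv(a+\imath h\ba_1+h\ba_2)\w\bT u+h\ba_3\w u,
\]
also after applying $y$-derivatives to both sides. Here $\ba_1=\Theta\diag(\pa_\sigma a,\pa_\sigma a)$, the entries of $\ba_2$ are linear combinations of the $h^{m-1}\pa_{\sigma_j}^ma$ with $m\geq2$, and $\ba_3\in S^l(Z)$.
\end{lemma}

\begin{proof}
Apply $hD_{x_j}$ to \eqref{eq:Op}. When it falls on $u$, it replaces $u$ by $hD_{x_j}u$ and inserts the factor $e^{\tau_j}$. When it falls on $a$, it replaces $a$ by $-\imath h\pa_{x_j}a$ and inserts $e^{\tau_j/2}$. Multiplication by $x_j^{1/2}$ replaces $u$ by $x_j^{1/2}u$ and inserts $e^{-\tau_j/2}$.

Expand these exponentials by Taylor's formula. Integration by parts turns each factor $\tau_j$ into $-\imath h\pa_{\sigma_j}$ acting on the symbol, which gives the stated terms. The remainder of order $m$ has a kernel on $\RR^n\times\RR^n$ which is $O(h^{-n-|l|}\ep^m)$ and is supported within a fixed distance of the diagonal. Each $y$-derivative costs at most $h^{-1}$. Take $m$ large and apply Schur's test.
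\end{proof}

Next we express the form $\fl(u,v)=-h^2\langle Pu,v\rangle$ in terms of $\bT$. We write $\mathbf v=(v,\bT v)$.

\begin{lemma}\label{lem:form}
Let $v$ be supported near the base point, with all $y$-derivatives in $H^1_R$. Then
\[
\fl(u,v)=\langle\bc\w\bT u,\bT v\rangle+\langle\be\w u,v\rangle+h\langle(\bd+h\bd')\w\bu,\mathbf v\rangle.
\]
The matrices $\bc,\be,\bd,\bd'$ are independent of $\sigma$ and $h$. They are polynomials in $\zeta$ whose coefficients are continuous and have bounded $(x\pa_x,\pa_y)$-derivatives of all orders. Both $\bc$ and $\be$ are Hermitian, and $\be$ is independent of $x$. The matrix
\[
\bmm=-(\Theta\bc+\bc\Theta+x\cdot\pa_x\bc)
\]
is continuous, and is positive definite at the diffractive points of $\cG_F$ near the base point.
\end{lemma}

\begin{proof}
Put $\be=-(Kr)|_{x=0}$. By Taylor's formula,
\[
Kr=-\be+\sum_jx_j\Lambda_j,\qquad(Q\zeta)_i=\sum_jx_j\tilde Q_{ij},
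\]
with $\Lambda_j$ Hermitian and $\tilde Q_{ij}$ real, both smooth and polynomial in $\zeta$. Set
\[
\bc=\begin{pmatrix}G_{ij}K&x_j^{1/2}\tilde Q_{ij}K\\ x_i^{1/2}\tilde Q_{ji}K&-\delta_{ij}\Lambda_j\end{pmatrix}.
\]
The terms with $\bc$ and $\be$ reproduce $h^2$ times the leading part of \eqref{eq:form}, up to integrations by parts in $y$. The resulting differences, and the terms with $L_1',L_2'$, carry a factor $h$ and at most one normal derivative. They define $\bd$ and $\bd'$. Finally we cut off the coefficients away from the base point, in the case of $\be$ only in $y$.

The matrix $\bc$ is smooth in the $x_j^{1/2}$, so $x\cdot\pa_x\bc$ is continuous and vanishes at $x=0$. On $\cG_F$ we have $r=0$, so $\Lambda_j=\lambda_jK$ by \eqref{eq:lambda-r}. There $\bmm$ is block diagonal, with blocks $2G\otimes K$ and $\diag(\lambda)\otimes K$.
\end{proof}

Let $\tilde\bc=\diag(\be,\bc)$, and write $\{a,b\}_y=\pa_\zeta a\cdot\pa_yb-\pa_ya\cdot\pa_\zeta b$.

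\begin{prop}\label{prop:comm}
Let $a\in S^0(Y)$ be real, scalar and smooth up to $\pa\Omega$, where $Y$ lies over a small neighborhood of the base point. Suppose that for some $a'\in S^2(Y)$ and some compact set $Z$,
\[
\pa_{\sigma_j}a-a'\in S^0(Z),\qquad\pa_{x_j}a\in S^0(Z),\qquad j=1,\dots,k.
\]
Then
\begin{equation}\label{eq:comm}
\begin{split}
-\frac2h\operatorname{Im}\fl(u,\Op(a)u)={}&-\langle(a'\bmm)\w\bT u,\bT u\rangle\\
&+\big\langle\big(\{a,\tilde\bc\}_y+\imath a(\bd-\bd^*)\big)\w\bu,\bu\big\rangle+\mathcal E,
\end{split}
\end{equation}
where, for some $\br_2\in S^2(Y)$, $\br_0\in S^0(Y)$ and $\br_Z\in S^0(Z)$,
\begin{equation}\label{eq:err}
\mathcal E\equiv\ep\langle\br_2\w\bT u,\bT u\rangle+\ep\langle\br_0\w\bu,\bu\rangle+\langle\br_Z\w\bu,\bu\rangle.
\end{equation}
\end{prop}

\begin{proof}
The left side of \eqref{eq:comm} is $\frac\imath h(\fl-\bar\fl)$. Insert Lemma \ref{lem:T} in Lemma \ref{lem:form}, and put $\ba=a+\imath h\ba_1+h\ba_2$. All terms containing $\ba_3$ go into $\br_Z$.

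The rest of the $\bc$ term is the quadratic form of $\frac\imath h\big((\ba^*)\w\bc\w-\bc\w\ba\w\big)$ at $\bT u$. Since $a$ is real and scalar, \eqref{eq:comp} gives this operator the symbol
\[
\{a,\bc\}+\ba_1\bc+\bc\ba_1+\cdots.
\]
Each omitted term contains $h^{m-1}$ times a derivative of $a$ of order $m\geq2$. All first derivatives of $a$ lie in $S^2(Y)$, so by \eqref{eq:incl} the omitted terms lie in $\ep S^2(Y)$. Modulo $S^0(Z)$ we have $\ba_1=a'\Theta$ and $\{a,\bc\}=a'\,x\cdot\pa_x\bc+\{a,\bc\}_y$. The displayed terms thus give $-a'\bmm+\{a,\bc\}_y$.

The $\be$ term is the quadratic form of $\frac\imath h[a\w,\be\w]$ at $u$. As $\be$ depends only on $(y,\zeta)$, \emph{no $\sigma$-derivative of $a$ occurs}. The symbol is therefore $\{a,\be\}_y$ modulo $hS^0(Y)$. The last term of Lemma \ref{lem:form} contributes $\imath a(\bd-\bd^*)$ modulo $\ep S^0(Y)$.
\end{proof}

\section{Sobolev estimates}\label{sec:sob}

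We first prove the uncertainty inequality. Fix $\chi_0\in C_c^\infty((-1,1);[0,1])$ equal to $1$ on $[-\frac12,\frac12]$. Let $\beta=\chi_0(\kappa)/W$. This function satisfies \eqref{eq:symb} with $l=-1$, and $0\leq\beta\leq2$.

\begin{lemma}\label{lem:unc}
There is $C=C(k)$ such that $\|\beta\w v\|\leq C\|\bT v\|$ for all $h\in(0,1]$ and all compactly supported $v\in H^1(\Omega)$.
\end{lemma}

\begin{proof}
Let $A=\sum D_{z_j}=x\cdot D_x-\imath k/2$, so that $\beta\w=\beta(hA)$. For $|\kappa|\leq1$,
\[
W^{-1}\leq|\kappa|^{2/5}+\mu^{2/5}\leq|\kappa|^{1/3}+h^{1/3}.
\]
It therefore suffices to prove
\[
h^{2/3}\big(\|v\|^2+\||A|^{1/3}v\|^2\big)\leq C\|\bT v\|^2.
\]
The dilation $x\mapsto h^{2/3}x$ commutes with $A$ and reduces this to the case $h=1$.

Comparing $v$ with its translate by $1$ in $x_1$, we get
\[
\|v\|_{L^2(x_1\leq1)}\leq\|v\|_{L^2(x_1\geq1)}+\|D_{x_1}v\|,
\]
so $\|v\|\leq C\|\bT v\|$. For $\tau\geq1$ let $\Pi_\tau$ be the spectral projection onto $|A|>\tau$. Let $\varphi_\tau(x)=\varphi(\tau^{-2/3}x)$, where $\varphi$ is a cutoff equal to $1$ for $|x|\leq1$ and supported in $|x|\leq2$. Then $\|\Pi_\tau v\|\leq\tau^{-1}\|A\varphi_\tau v\|+\|(1-\varphi_\tau)v\|$, so
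\[
\|\Pi_\tau v\|^2\leq C\tau^{-2}\|v\|^2+C\tau^{-2}\int_{|x|\leq2\tau^{2/3}}|x|^2|D_xv|^2+C\int_{|x|\geq\tau^{2/3}}|v|^2.
\]
Multiply by $\tau^{-1/3}$ and integrate over $\tau\geq1$. The left side becomes
\[
\tfrac32\langle(|A|^{2/3}-1)_+v,v\rangle.
\]
By Fubini's theorem the right side becomes at most $C(\|v\|^2+\|D_xv\|^2+\||x|^{1/2}v\|^2)$.
\end{proof}

Next we record the Littlewood--Paley description of the wave front sets. For a function $E(h)\geq0$, write $E\in\cL^s$ if
\[
\int_0^{h_0}h^{-2s}E(h)^2\,\frac{dh}h<\infty\qquad\text{for some }h_0>0.
\]
We put $D_0=1$. In the next lemma $s$ is finite, and $\chi$ denotes an $h$-independent function in $C_c^\infty(\Omega\times\RR^n)$, supported in $\{\zeta\neq0\}$ and near the base point.

\begin{lemma}\label{lem:LP}
\begin{enumerate}
\item An open set $V\subset\{\zeta\neq0\}$ near the base point is disjoint from $\WFb^{1,s}(u)$ if and only if $\|\chi\w\bu\|\in\cL^{s+1}$ for all $\chi$ supported in $V$.
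\item Let $Y\subset\{\zeta\neq0\}$ be compact and disjoint from $\WFb^{-1,s+1}(f)$, where $f=Pu$. Then there are $f_i\in L^2$ such that $\langle f,v\rangle=\sum_{i=0}^n\langle f_i,D_iv\rangle$ for $v\in H^1_R$ supported near the base point, and $\|\chi\w f_i\|\in\cL^{s+1}$ for all $\chi$ supported in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For compactly supported $g\in L^2$, define $\WFb^{0,s}(g)$ using $L^2$ in place of $H^1$. Consider
\[
B_{m,t}=\int_t^1h^{-m}\Op(\chi)^*\Op(\chi)\,\frac{dh}h,\qquad0\leq t<1.
\]
The full symbol of $\Op(\chi)^*\Op(\chi)$ is a Schwartz function of $(h\sigma,h\zeta)$. It has an expansion in powers of $h$, with leading term $|\chi|^2$ and all terms supported in $\supp\chi$. So the $B_{m,t}$ form a bounded family of b-pseudodifferential operators of order $m$, microsupported in the cone over $\supp\chi$, and $B_{m,0}$ is elliptic where $\chi\neq0$.

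If $\supp\chi$ misses $\WFb^{0,s}(g)$, then $\langle B_{2s,t}g,g\rangle$ is bounded in $t$. This says that $\|\chi\w g\|\in\cL^s$. Conversely, if $\|\chi\w g\|\in\cL^s$, the Cauchy--Schwarz inequality gives
\[
|\langle B_{s,t}g,v\rangle|\leq C\langle B_{0,t}v,v\rangle^{1/2}\leq C'\|v\|.
\]
Then $B_{s,0}g\in L^2$, and $\WFb^{0,s}(g)$ misses $\{\chi\neq0\}$.

By \cite[Section 2]{V1}, for $B\in\Psib^m$ one can write
\begin{equation}\label{eq:DB}
D_iB=\sum_{j=0}^nB_{ij}D_j,\qquad BD_i=\sum_{j=0}^nD_jB'_{ij},
\end{equation}
with $B_{ij},B_{ij}'\in\Psib^m$ microsupported in the microsupport of $B$. It follows that $\WFb^{1,s}(u)=\bigcup_{i=0}^n\WFb^{0,s}(D_iu)$. Hence $V$ misses $\WFb^{1,s}(u)$ exactly when $\|\chi\w hD_iu\|\in\cL^{s+1}$ for all $i$ and all $\chi$ supported in $V$.

Since $\zeta\neq0$, Lemma \ref{lem:div} and a partition of unity show that these conditions on the $hD_{y_l}u$ are together equivalent to $\|\chi\w u\|\in\cL^{s+1}$ for all such $\chi$. By the same lemma this implies $\|\chi\w x_j^{1/2}u\|\in\cL^{s+1}$. This proves (1).

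For (2), take a scalar $B\in\Psib^{s+1}$ which is elliptic on $Y$ and microsupported away from $\WFb^{-1,s+1}(f)$. Take a scalar $B'\in\Psib^{-s-1}$ such that $B''=1-BB'$ is microsupported away from $Y$. The functionals $\langle f,B\,\cdot\rangle$ and $\langle f,\cdot\rangle$ are locally continuous on $H^1_R$. By the Riesz theorem there are $g_i,g_i'\in L^2$ with
\[
\langle f,v\rangle=\langle f,BB'v\rangle+\langle f,B''v\rangle=\sum_i\langle g_i,D_iB'v\rangle+\sum_i\langle g_i',D_iB''v\rangle.
\]
Apply \eqref{eq:DB} to $B'$ and $B''$ and take adjoints. This produces $f_i\in L^2$ with $\WFb^{0,s+1}(f_i)\cap Y=\emptyset$, and the first part of the proof applies to them.
\end{proof}

\section{Diffractive propagation}\label{sec:diff}

We now show that the conclusion of \cite[Proposition 5.1]{V2}, proved there at hyperbolic points, also holds at diffractive points.

\begin{prop}[Diffractive propagation]\label{prop:diff}
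Let $u\in H^1_{R,\loc}$ and $0<s\leq\infty$. Let $q_0=(0,y_0,0,\zeta_0)$, in adapted coordinates, be a diffractive point outside $\WFb^{-1,s+1}(Pu)$. Suppose that for some neighborhood $U$ of $q_0$,
\begin{equation}\label{eq:hyp}
\WFb^{1,s}(u)\cap U\cap\{\kappa<0\}=\emptyset.
\end{equation}
Then $q_0\notin\WFb^{1,s}(u)$. The same holds with $\kappa>0$ in place of $\kappa<0$.
\end{prop}

\begin{proof}
Shrink $U$ so that it misses $\WFb^{-1,s+1}(Pu)$ and Lemma \ref{lem:mono} applies. Then
\begin{equation}\label{eq:zero}
\WFb^{1,s}(u)\cap U\cap\{\kappa\leq0\}\subset\cG_F.
\end{equation}
Indeed, by Theorem \ref{thm:V} a GBB in the wave front set passes through each point of the left side. If the point were not in $\cG_F$, this GBB would have $\kappa<0$ just before it, contrary to \eqref{eq:hyp}.

\emph{Step 1: the escape function.} Let $\omega=|y-y_0|^2+|\zeta-\zeta_0|^2$ and
\[
\phi=\int_0^\kappa(t^2+\mu^2)^{-2/5}\,dt+\omega,\qquad\phi_0=5\kappa^{1/5}+\omega.
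\]
Then $\pa_{\sigma_j}\phi=W^2$. On compact sets $\phi$ satisfies \eqref{eq:symb} with $l=0$, and $\phi\to\phi_0$ uniformly as $h\to0$.

By Lemma \ref{lem:form} there are $c_0>0$ and an $h$-independent Hermitian symbol $\tilde\bmm\geq2c_0$, bounded with all its derivatives in $(z,y,\sigma,\zeta)$, which equals $\bmm$ near $q_0$. Let $\mathsf B_R$ be the closed coordinate ball of radius $R$ about $q_0$ in $\Omega\times\RR^n$. Take $R<1$ so small that $\mathsf B_{3R}\subset U$, and that $\zeta\neq0$, $|\kappa|\leq\frac12$ and $\bmm=\tilde\bmm$ on $\mathsf B_{3R}$. We also require
\begin{equation}\label{eq:R}
C_0R^{2/5}\leq c_0/2,
\end{equation}
where $C_0$ is the constant in \eqref{eq:mid} below. It depends only on $P$, $q_0$ and the coordinates.

By \eqref{eq:zero}, the only possible point of $\WFb^{1,s}(u)\cap U$ with $\phi_0\leq0$ is $q_0$. For $1\leq\rho\leq2$ put
\[
Y_\rho=\mathsf B_{\rho R}\cap\{\phi_0\leq\rho\delta\},\qquad Z=Y_2\cap\{|q-q_0|\geq R\}.
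\]
By compactness we can fix $\delta\in(0,R)$ such that
\begin{equation}\label{eq:Z}
Z\cap\WFb^{1,s}(u)=\emptyset.
\end{equation}
We will show that the interior of $Y_1$, which contains $q_0$, misses $\WFb^{1,s}(u)$. If $s=\infty$, it suffices to do this for every finite order with the same $R$ and $\delta$. So let $s$ be finite from now on.

\emph{Step 2: the induction.} Let $\mathrm I(\rho,\nu)$ be the statement
\[
\|c_1\w\bT u\|+\|c_2\w\bu\|\in\cL^\nu\qquad\text{for all }c_1\in S^1(Y_\rho),\ c_2\in S^0(Y_\rho).
\]
Since $W\leq h^{-1/3}$, $\mathrm I(2,-1)$ holds. We claim that for $1<\rho_-<\rho_+\leq2$,
\begin{equation}\label{eq:ind}
\mathrm I(\rho_+,\nu)\ \Longrightarrow\ \mathrm I(\rho_-,\nu'),\qquad\nu'=\min(\nu+\tfrac1{12},s+1).
\end{equation}
Finitely many applications of \eqref{eq:ind} give $\mathrm I(1,s+1)$, and Lemma \ref{lem:LP}(1) then finishes the proof.

Assume $\mathrm I(\rho_+,\nu)$. Below, $E=E(h)$ denotes an element of $\cL^{\nu'}$ which may change from line to line. Choose $\rho_-<\rho<\rho'<\rho_+$, and a real cutoff $\chi$ which is supported in $\mathsf B_{\rho R}$ and equals $1$ on $\mathsf B_{\rho_-R}$. Put $\eta=\rho\delta-\phi$ and
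\[
b_0=\chi\,\eta^{-1}e^{-1/(2\eta)},\qquad b=Wb_0,\qquad a=\eta^2b_0^2=\chi^2e^{-1/\eta},
\]
all extended by zero to $\eta\leq0$. For small $h$ they are supported in $Y=Y_{\rho'}$. We have $a,b_0\in S^0(Y)$ and $b\in S^1(Y)$, and the same holds for their $x$-derivatives. Since $Y\cap\supp d\chi\subset Z$, we have modulo $S^0(Z)$
\begin{equation}\label{eq:da}
\pa_{\sigma_j}a=-b^2,\qquad\pa_{x_j}a=0,\qquad\pa_{y,\zeta}a=-b_0^2\,\pa_{y,\zeta}\omega.
\end{equation}
So Proposition \ref{prop:comm} applies with $a'=-b^2$. Our aim is to estimate
\[
N=\|b\w\bT u\|,
\]
which is finite for each $h$. Fix also a real $h$-independent cutoff $\chi_1$, supported in $Y_{\rho_+}$ and equal to $1$ near $Y$.

\emph{Step 3: every expression of the form \eqref{eq:err} is bounded by $E^2$.} By Lemma \ref{lem:div}, $\br_2\w\equiv(W\chi_1)\w c\w$ with $c\in S^1(Y)$. Therefore
\[
\ep|\langle\br_2\w\bT u,\bT u\rangle|\leq\big(h^{1/12}\|c\w\bT u\|\big)\big(h^{1/12}\|(W\chi_1)\w\bT u\|\big)+O(h^M)\leq E^2
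\]
by the inductive hypothesis. The term with $\br_0$ is treated in the same way, dividing by $\chi_1$. For $\br_Z$, use \eqref{eq:Z} to choose a real cutoff $\chi_2$, equal to $1$ near $Z$ and supported in $\mathsf B_{3R}\setminus\WFb^{1,s}(u)$. Dividing on both sides gives $\br_Z\w\equiv\chi_2\w c\w\chi_2\w$ with $c\in S^0$. Now Lemma \ref{lem:LP}(1) applies.

\emph{Step 4: $N$ controls $u$ itself.} We claim that
\begin{equation}\label{eq:coer}
\|b_0\w\bu\|\leq C_1N+E,\qquad C_1=C_1(k).
\end{equation}
Since $\beta b=b_0$, we have $b_0\w\equiv\beta\w b\w+\ep c\w$ with $c\in S^0(Y)$. By the inductive hypothesis $\|b_0\w\bT u\|\leq2N+E$. Using Lemma \ref{lem:unc} we also get
\[
\|b_0\w u\|\leq\|\beta\w\Op(b)u\|+E\leq C(k)\|\bT\Op(b)u\|+E.
\]
By Lemma \ref{lem:T} and \eqref{eq:incl},
\[
\bT\Op(b)u\equiv b\w\bT u+\ep c_1\w\bT u+\ep c_2\w u,\qquad c_1\in S^1(Y),\ c_2\in S^0(Y).
\]
Hence $\|\bT\Op(b)u\|\leq N+E$, and \eqref{eq:coer} follows.

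\emph{Step 5: the terms of \eqref{eq:comm}.} The operators $(b^2\bmm)\w$ and $b\w\tilde\bmm\w b\w$ differ by one with symbol in $\ep S^2(Y)$. By Step 3 and G{\aa}rding's inequality for $\tilde\bmm$, for small $h$,
\begin{equation}\label{eq:main}
\langle(b^2\bmm)\w\bT u,\bT u\rangle\geq c_0N^2-E^2.
\end{equation}

By \eqref{eq:da}, the symbol in the second term of \eqref{eq:comm} equals $b_0^2\mathbf q$ modulo $S^0(Z)$, where
\[
\mathbf q=\chi_3\big(-\{\omega,\tilde\bc\}_y+\imath\eta^2(\bd-\bd^*)\big)\in S^0.
\]
Here $0\leq\chi_3\leq1$ is a cutoff supported in $\mathsf B_{3R}$ and equal to $1$ on $\mathsf B_{2R}$. On $\mathsf B_{3R}$ we have $|d\omega|\leq6R$ and $|\eta|\leq C(k)R^{1/5}$. So $\sup|\mathbf q|\leq CR^{2/5}$, with $C$ independent of $R$, $\delta$, $\rho$, $h$ and the cutoffs. The operators $(b_0^2\mathbf q)\w$ and $b_0\w\mathbf q\w b_0\w$ differ by one with symbol in $\ep S^0(Y)$. Thus \eqref{eq:norm}, \eqref{eq:coer} and Step 3 give
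\begin{equation}\label{eq:mid}
|\langle(b_0^2\mathbf q)\w\bu,\bu\rangle|\leq\big(C_0R^{2/5}+O(h^{1/12})\big)N^2+E^2,
\end{equation}
with $C_0$ independent of the same choices.

It remains to bound the left side of \eqref{eq:comm}. Let $v=\Op(a)u$. Lemma \ref{lem:LP}(2), applied on $\mathsf B_{3R}$, gives
\[
h^{-1}\fl(u,v)=-\sum_{i=0}^n\langle f_i,hD_iv\rangle.
\]
Since $a=(\eta^2b_0)b_0$, Lemma \ref{lem:T} and \eqref{eq:comp} show that
\[
hD_iv\equiv c\w b_0\w\bu+\ep\tilde c\w\bu,\qquad c,\tilde c\in S^0(Y).
\]
Consequently $hD_iv\equiv\chi_1\w hD_iv$, and $\|hD_iv\|\leq C'N+E$ by \eqref{eq:coer}. As $\|\chi_1\w f_i\|\in\cL^{s+1}\subset\cL^{\nu'}$, we obtain
\begin{equation}\label{eq:force}
h^{-1}|\fl(u,v)|\leq EN+E^2.
\end{equation}

\emph{Step 6: conclusion.} Insert \eqref{eq:main}--\eqref{eq:force} in \eqref{eq:comm}, and use Step 3 and \eqref{eq:R}. For small $h$ this gives $\frac14c_0N^2\leq EN+E^2$. Hence $N\in\cL^{\nu'}$, and $\|b_0\w\bu\|\in\cL^{\nu'}$ by \eqref{eq:coer}.

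On $Y_{\rho_-}$ we have $\chi=1$ and, for small $h$, $\eta\geq(\rho-\rho_-)\delta/2$. So $b_0\geq1/C$ and $b\geq W/C$ there. Lemma \ref{lem:div} now yields $\mathrm I(\rho_-,\nu')$, which proves \eqref{eq:ind}.

For the version with $\kappa>0$, follow GBBs forward in proving the analogue of \eqref{eq:zero}, and replace $\kappa$ by $-\kappa$ in $\phi$ and $\phi_0$. Then $a'=b^2$. This changes only the sign of the main term, and all other terms were estimated in absolute value.
\end{proof}

\section{Propagation of singularities}\label{sec:prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:diff} is local, so by the Hodge star it holds for both boundary conditions.

Let $\cR_m$ be the class of GBBs which map no nondegenerate interval into any of $\cG_d^1,\dots,\cG_d^m$. Thus $\cR_0$ consists of all GBBs. Each $\cR_m$ is closed under finite concatenation. It is also closed under uniform limits, by (G2) and because \eqref{eq:cube} passes to limits. By Lemma \ref{lem:mono}, a curve in $\cR_n$ meets each $\cG_d^k$ at isolated times. It therefore meets $\cG_d$ only countably often, and is a ray.

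We prove the following statement by induction on $m$.
\begin{enumerate}
\item[$(*_m)$] For each compact $L\subset\Gamma$ there is $T>0$ such that every $q\in L$ equals $\gamma(0)$ for some $\gamma:[-T,0]\to\Gamma$ in $\cR_m$.
\end{enumerate}
For $m=0$ this follows from Theorem \ref{thm:V} and (G1). Assume $(*_{m-1})$. Recall that $\Gamma$ is closed in $\cO$.

We first construct curves which leave $\cG_d^m$ at once. Let $q_0\in\Gamma\cap\cG_d^m$. Take $U$ as in Lemma \ref{lem:mono}, with $\Gamma\cap\overline U$ compact. By $(*_{m-1})$ and (G1), there are an open neighborhood $U'$ of $q_0$ and $\tau>0$ such that each point of $\Gamma\cap U'$ is the endpoint of a curve $[-\tau,0]\to\Gamma$ in $\cR_{m-1}$ which stays in a fixed compact subset of $U$.

Let $q\in\Gamma\cap\cG_d^m\cap U'$. By Proposition \ref{prop:diff} there are $q_i\in\Gamma$ with $q_i\to q$ and $\kappa(q_i)<0$. The corresponding curves $\gamma_i$ stay in $\{\kappa<0\}$, so $\kappa(\gamma_i(t))^{1/3}\leq ct$ by Lemma \ref{lem:mono}. By (G1) a subsequence converges uniformly. The limit is a curve $[-\tau,0]\to\Gamma$ in $\cR_{m-1}$ which ends at $q$ and has $\kappa<0$ for $t<0$. In particular it avoids $\cG_d^m$ for $t<0$. We call it an \emph{exit segment}. By a covering argument, $\tau$ can be chosen uniformly for $q$ in a compact subset of $\Gamma\cap\cG_d^m$.

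Now let $L\subset\Gamma$ be compact. By (G1) there are $T>0$ and a compact $L'\subset\Gamma$ containing every GBB in $\Gamma$ which has duration at most $T$ and ends in $L$. Let $T'$ be the time given by $(*_{m-1})$ for $L'$. Choose compact sets $K_i\subset\cG_d^m$ whose relative interiors increase to $\cG_d^m$. Let $\tau_i$ be a uniform duration for exit segments from $K_i\cap L'$.

Given $q\in L$, construct $\gamma_i$ backwards from $q$ as follows.
\begin{itemize}
\item From a point of $K_i$, follow an exit segment for time $\tau_i$.
\item From any other point, follow a curve given by $(*_{m-1})$ for time $T'$, or until it first meets $K_i$.
\end{itemize}
Two consecutive moves last at least $\min(\tau_i,T')$, so after finitely many moves we reach time $-T$ and stop. The resulting curve $\gamma_i:[-T,0]\to L'$ is in $\cR_{m-1}$, and meets $K_i$ only finitely often. A subsequence converges uniformly to some $\gamma:[-T,0]\to L'$ in $\cR_{m-1}$.

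Suppose $\gamma(t_0)\in\cG_d^m$. Choose a neighborhood $U$ of this point as in Lemma \ref{lem:mono}, so small that $\cG_F\cap U\subset K_i$ for large $i$. For large $i$ the curves $\gamma_i$ satisfy \eqref{eq:cube} on a fixed neighborhood of $t_0$. Hence so does $\gamma$. Thus $\gamma\in\cR_m$, which proves $(*_m)$.

The forward version of $(*_n)$ follows in the same way from the second assertion of Proposition \ref{prop:diff}. Finally, start at any point of $\Gamma$ and concatenate curves of $\cR_n$ in $\Gamma$, in both directions. At each stage use a duration at least half the smaller of $1$ and the supremum of the available durations. If the total time in one direction is finite, these durations tend to zero. By $(*_n)$ and (G1), the curve then leaves every compact subset of $\Gamma$, and hence of $\cO$. It is therefore a maximally extended ray.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:edge}]
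Apart from its center, the arc lies over the interior of $X$. Singularities propagate along each half of it, and the wave front set is closed. By Theorem \ref{thm:main} it thus suffices to show that a ray $\gamma$ with $\gamma(0)=q$ agrees with the bicharacteristic for small $|t|$. We treat $t>0$; the other side is symmetric.

By Lemma \ref{lem:mono}, $\gamma(t)$ is not over $F$ for small $t>0$. The glancing points of the two hypersurfaces near $q$ are diffractive, by continuity. So, by (G3) and Lemma \ref{lem:mono}, the small positive times at which $\gamma$ meets the boundary can accumulate only at $0$. Between these times $\gamma$ lifts to a bicharacteristic, and the lift tends to $\alpha$ as $t\to0$.

Put $\tilde\xi=\xi+G^{-1}Q\zeta$. Between boundary times,
\[
\dot x=2G\tilde\xi,\qquad\frac d{dt}\tilde\xi=\lambda+o(1)\qquad(t\to0).
\]
At a time when $x_j=0$, only the component $\tilde\xi_j$ can jump. Its jump is nonnegative, since $\dot x_j$ passes from $\leq0$ to $\geq0$. The quantity $|\tilde\xi|_G^2=\tilde\xi\cdot G\tilde\xi$ does not jump, because $\ell=0$. Write $\tilde\xi(t)=t(\lambda+\vartheta(t))$. Integration gives
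\[
\vartheta_j\geq-o(1),\qquad|\lambda+\vartheta|_G^2\leq|\lambda|_G^2+o(1),
\]
where $G$ may be evaluated at $q$. The second inequality reads $2G\lambda\cdot\vartheta+|\vartheta|_G^2\leq o(1)$. The entries of $2G\lambda=\sH_p^2x(\alpha)$ are positive, so $\vartheta\to0$. Hence $\dot x_j>0$ for $j=1,2$ and small $t>0$, and $\gamma$ does not meet the boundary there.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:concave}]
At any glancing point the entries of $G\lambda$ are positive. Split $\lambda=\lambda^+-\lambda^-$ into its positive and negative parts. The off-diagonal entries of $G$ are nonpositive, so
\[
0\leq\lambda^-\cdot G\lambda\leq-\lambda^-\cdot G\lambda^-.
\]
Thus $\lambda^-=0$, and then $G_{jj}\lambda_j\geq(G\lambda)_j>0$. So every glancing point is diffractive. By (G3) and Lemma \ref{lem:mono}, a ray lies over each $F_\reg$ only at isolated times, of which there are countably many. Apply Theorem \ref{thm:main}.
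\end{proof}

\section{Other boundary conditions and glancing points}\label{sec:other}

Differential forms entered the argument only through Theorem \ref{thm:V}, formula \eqref{eq:form}, and the description of the boundary condition by vanishing components. All three are available in the setting of \cite[Section 8]{V2}, which we recall.

Let $\mathsf E$ be a Hermitian vector bundle over $X$, with a subbundle $\mathsf E^S$ given over each boundary hypersurface $S$. Assume that near each point there is a trivialization of $\mathsf E$ in which every $\mathsf E^S$ is defined by the vanishing of some of the components. Replace $H^1_R$ by the space of $H^1$ sections whose trace on each $S$ lies in $\mathsf E^S$. Let
\[
\langle Pu,v\rangle=\langle\nabla u,\nabla v\rangle+\langle L_1u,v\rangle+\langle u,L_2v\rangle,
\]
where $\nabla$ is a connection and the first pairing uses $H$ on $T^*X$. Theorem \ref{thm:V} holds for such $P$ by \cite[Theorem 8.1]{V2}, and \eqref{eq:form} is immediate in the given trivializations. The proofs above therefore give the following.

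\begin{thm}
Theorem \ref{thm:main} and Corollaries \ref{cor:edge} and \ref{cor:concave} hold in this setting. In particular, they hold for scalar waves with a Dirichlet, Neumann or Robin condition chosen separately on each boundary hypersurface.
\end{thm}

We close with the glancing points which are not diffractive. If all $\lambda_j<0$, gliding cannot be excluded. Indeed, let $r_0=r(0,y,\zeta)$. On $\Sigma$ near such a point, \eqref{eq:ell} gives
\[
r_0\geq c(|\xi|^2+|x|),\qquad|\sH_\ell r_0|\leq C(|\xi|^2+|x|).
\]
By Gronwall's inequality, every GBB through the point stays in $\cG_F$ for a short time.

If even one $\lambda_j$ is negative, then for suitable angles gliding curves are limits of GBBs without glancing points. To see this, pick a vector $v$ with positive entries and $\lambda\cdot v<0$, and a positive definite $G$ with $G\lambda=-v$. On $[0,\infty)^k\times\RR^2$ take
\[
\ell=\xi\cdot G\xi-2\zeta_1\zeta_2-(\lambda\cdot x)\zeta_2^2.
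\]
For $\tau>0$ there is a null bicharacteristic with $\zeta=(\tau^2\lambda\cdot G\lambda/8,\,1)$ and
\[
x=t(\tau-t)v,\qquad\xi=(t-\tau/2)\lambda,\qquad0\leq t\leq\tau.
\]
Repeating this arc gives a GBB which meets the boundary only at hyperbolic points over the corner. As $\tau\to0$ these GBBs converge to one gliding in $\cG_F$. So the closedness of the class of rays, on which Section \ref{sec:prop} depends, would fail if Definition \ref{def:diff} allowed a negative $\lambda_j$ without restricting the angles. This example concerns curves and not solutions. Whether singularities can glide when the $\lambda_j$ have mixed signs, or when some of them vanish, is not decided here.

\end{document}
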